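\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\Ab}{\mathbb A}
\newcommand{\Cb}{\mathbb C}
\newcommand{\Nb}{\mathbb N}
\newcommand{\RG}{\mathbb R\Gamma}
\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}

\title{Quasi-Stein Domains in Banach Algebraic Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

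\begin{abstract}
We extend the homological characterization of open immersions from Stein spaces to dagger quasi-Stein spaces, over any complete non-trivially valued field. If the target can be immersed in a Stein space, a morphism is an open immersion exactly when it induces a homotopy epimorphism on derived global sections. Both implications fail for ordinary global sections, which answers a question of Bambozzi, Ben-Bassat and Kremnizer, and the hypothesis on the target cannot be dropped. We also treat rigid quasi-Stein spaces with the von Neumann bornology, and answer a question of Aristov and Pirkovskii on strong homological epimorphisms.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This article takes up the problem with which \cite{BBK} ends. Theorems 5.5 and 5.7 of that paper say that a morphism of Stein spaces is an open immersion if and only if it induces a homotopy epimorphism of bornological algebras. Its authors ask whether this remains true for dagger quasi-Stein spaces, which are increasing unions $X=\bigcup X_n$ of dagger affinoids along Weierstrass inclusions that need not be inner. The basic example is the product of a closed disc and an open disc. Such a space can have $H^1(X,\cO)\neq0$ \cite{BL}, so we work with the derived limit $\RG(X)$ of the algebras $\cO(X_n)$. Our main result is the following: \emph{if $X$ and $Y$ are dagger quasi-Stein and $X$ admits an immersion in a Stein space, then a morphism $Y\to X$ is an open immersion if and only if $\RG(X)\to\RG(Y)$ is a homotopy epimorphism}. The hypothesis on $X$ holds for Stein spaces, for dagger affinoids, and for closed subspaces of finite products of open discs, closed discs and affine lines. The main difficulty is that tensor products do not commute with the limit defining $\RG(X)$. We get around it by rewriting this limit as a filtered colimit of complexes of Fr\'echet spaces.

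The sections are arranged as follows. Section \ref{sec:2} recalls what we need on bornological algebras and dagger affinoids. Section \ref{sec:3} contains the results on projective limits. In Section \ref{sec:4} we prove an excision property and construct the colimit just mentioned. The two halves of the main result are Theorems \ref{thm:direct} and \ref{thm:converse}. Theorem \ref{thm:rigid} addresses a second question of \cite{BBK}, on non-dagger quasi-Stein algebras with the von Neumann bornology: the characterization always holds for derived sections, and it holds for ordinary sections when the spaces are locally compact. Section \ref{sec:6} shows that the main result cannot be strengthened in three natural ways. With $\cO$ in place of $\RG$ both implications are false (Propositions \ref{prop:comb} and \ref{prop:double}), so the dagger question of \cite{BBK}, taken literally, has a negative answer. Without a hypothesis on $X$, even the inclusion $X_0\subset X$ may fail to give a homotopy epimorphism (Theorem \ref{thm:nonaffine}). Finally, the bar complex of an open embedding of complex Stein spaces, although exact, need not split (Proposition \ref{prop:AP}). This answers Question 6.1 of \cite{AP}.

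Homotopy epimorphisms go back to Taylor \cite{Tay}. They were shown to characterize affinoid domains in \cite{BeKr} and dagger affinoid domains in \cite{BaBe}, and we use both results. Over $\Cb$, Aristov and Pirkovskii \cite[Theorem 4.2]{AP} reproved the Stein case and showed that only $\mathrm{Tor}_0$ and $\mathrm{Tor}_1$ matter there. Derived Stein spaces are studied in \cite{BKK,KM}, and Clausen and Scholze \cite{CS} attach idempotent algebras to closed subsets of complex spaces. Lemma \ref{lem:frechet} is a derived variant of a result of Ben-Bassat and Kremnizer on metrizable modules \cite[Lemma 5.18]{BeKr2}, and Lemma \ref{lem:dense} is in the spirit of the Retakh--Palamodov theory (see \cite[Section 3.2]{Wen}).

\subsection{Notation}
\begin{itemize}
\item $k$ is a complete non-trivially valued field, Archimedean or not. Analytic spaces are taken in the sense of Berkovich, as in \cite{BBK}, and $\cH(x)$ is the complete residue field of a point $x$.
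\item $\cC$ is the derived $\infty$-category of complete bornological $k$-vector spaces, with its left t-structure. An object is \emph{connective} if it lies in $\cC^{\le0}$. Fr\'echet spaces carry the von Neumann bornology.
\item Tensor products, limits and colimits are taken in $\cC$, so they are derived. Limits of abstract vector spaces are the ordinary ones.
\item An \emph{algebra} is a commutative algebra in $\cC$.
\item $\ell^1(S)$ is to be read as $c_0(S)$ when $k$ is non-Archimedean.
\end{itemize}

\section{Derived bornological geometry}\label{sec:2}

\subsection{Homotopy epimorphisms}
We refer to \cite{Sch,BKK} for the category $\cC$. After the usual bound on cardinalities, it is compactly generated by the projective Banach spaces $P=\ell^1(S)$. These are flat and stable under $\otimes$, and the functors $\Hom(P,-)$ are exact on the heart. Testing against them shows that products and filtered colimits are t-exact, that towers have Milnor exact sequences, and that for filtered sets $I_n$
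\begin{equation}\label{eq:AB6}
\prod_n\colim_{i\in I_n}E_{n,i}\cong\colim_{(i_n)\in\prod I_n}\ \prod_nE_{n,i_n}.
\end{equation}
The product $M\otimes_RN$ is the realization of the bar construction, whose terms are $M\otimes R^{\otimes p}\otimes N$. If all terms of a simplicial object lie in $\cC^{\le c}$, its $p$-skeleton computes the cohomology of the realization in degrees $>c-p$. Hence realization commutes with products, and with limits of towers, of simplicial objects that are uniformly bounded above.

\begin{defn}
A morphism of algebras $A\to B$ is a \emph{homotopy epimorphism} if $B\otimes_AB\to B$ is an isomorphism.
\end{defn}

For bornological algebras this is the notion of \cite{BBK}. It implies that $M\otimes_AN\cong M\otimes_BN$ for all $B$-modules $M,N$. Homotopy epimorphisms are stable under composition and filtered colimits.

\begin{lem}\label{lem:formal}
Let $R\to A\to B$ be morphisms of algebras.
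\begin{enumerate}
\item If $B\otimes_RA\to B\otimes_RB$ is an isomorphism, then $A\to B$ is a homotopy epimorphism.
\item Let $A\to B$ be a homotopy epimorphism and $N$ a $B$-algebra in the heart. Suppose that $N\otimes_RA$ is connective with $H^0=N$, and that $N\otimes_RB$ is bounded above. Then $N\otimes_RA\to N\otimes_RB$ is an isomorphism.
\end{enumerate}
\end{lem}
\pf For any $B$-algebra $N$, put $D=N\otimes_RA$. The base change of $D\to N\otimes_RB$ along $D\to N$ is $N\to N\otimes_AB$. Taking $N=B$ gives (1). In (2), the cone $C$ of $D\to N\otimes_RB$ is bounded above and $N\otimes_DC=0$. Since $H^0(D)=N$, the functor $N\otimes_D-$ preserves the top cohomology of $C$. So $C=0$.
\epf

\subsection{Dagger affinoid and Stein spaces}
We use the following known facts, for which see \cite{Bam,BaBe,BBK,GK}. Let $M$ be a dagger affinoid space.
\begin{enumerate}
\item[(A1)] $\cO(M)$ is Noetherian and is flat in $\cC$. Its tensor product with a dagger affinoid algebra, or with a complete valued extension of $k$, is dagger affinoid. Linear maps of finite $\cO(M)$-modules are strict, and every maximal ideal is the kernel of a point of $M$.
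\item[(A2)] If $M'\to M$ is a \emph{localization}, that is, the inclusion of an affinoid subdomain, and $N\to M$ is a morphism of dagger affinoids, then $\cO(N)\otimes_{\cO(M)}\cO(M')$ is the algebra of the preimage of $M'$ in $N$. Conversely, every homotopy epimorphism of dagger affinoid algebras is a localization \cite[Theorems 5.7 and 5.11]{BaBe}.
\item[(A3)] The equations defining $M$ in a closed polydisc define Stein spaces in slightly larger open polydiscs. Their Stein open subsets containing $M$ are the \emph{Stein neighbourhoods} of $M$. Countably many of them form a basis of neighbourhoods, and $\cO(M)=\colim\cO(U)$ over all of them. Morphisms extend to small Stein neighbourhoods, uniquely as germs. Localizations extend to open embeddings, as one sees by reducing to rational domains with the Gerritzen--Grauert theorem \cite[Chapter 5]{Bam}.
\item[(A4)] If a Stein space $U$ is exhausted by dagger affinoid domains $U_n$, then $\cO(U)=\lim\cO(U_n)$ in $\cC$, and this tower is pro-isomorphic to a tower of Banach algebras \cite[Sections 3.6 and 4.2]{BBK}.
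\end{enumerate}

\section{Some results on projective limits}\label{sec:3}

\subsection{Objects of Fr\'echet type}

\begin{defn}
A bounded above object $F\in\cC$ is \emph{of Fr\'echet type} if
\begin{equation}\label{eq:prod}
\Big(\prod_nE_n\Big)\otimes F\longrightarrow\prod_n(E_n\otimes F)
\end{equation}
is an isomorphism for every sequence of connective objects $E_n$.
\end{defn}

\begin{lem}\label{lem:frechet}
Banach spaces are of Fr\'echet type. The class is stable under shifts, cones, tensor products and countable products of connective objects. In particular, it contains the Stein algebras.
\end{lem}
\pf We first reduce the test \eqref{eq:prod} to projective Banach spaces $E_n=P_n$. Represent each $E_n$ by a complex in degrees $\le0$ whose terms are direct sums of such spaces. Both sides of \eqref{eq:prod} send sequences in $\cC^{\le-c}$ to $\cC^{\le c_0-c}$, with $c_0$ fixed. By brutal truncation we may therefore assume that each $E_n$ is one such direct sum, and by \eqref{eq:AB6} that the sum is finite.

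The product $\prod P_n$ is the filtered colimit of the weighted $\ell^1$-sums of the $P_n$, over all positive weights $(w_n)$. These sums are projective. Every positive weight on $\Nb^2$ dominates one of the form $w_nw_m$. Hence
\[
\prod_nP_n\otimes\prod_mP'_m\cong\prod_{n,m}P_n\otimes P'_m
\]
for projective $P_n,P'_m$, and countable products of projective Banach spaces are of Fr\'echet type. A Banach space has a resolution by projective Banach spaces, so it is of Fr\'echet type by truncation again.

Stability under shifts, cones and tensor products is clear. If $F=\prod F_m$ with $F_m$ connective of Fr\'echet type, then
\[
\Big(\prod_nP_n\Big)\otimes F\cong\prod_m\Big(\Big(\prod_nP_n\Big)\otimes F_m\Big)\cong\prod_{m,n}P_n\otimes F_m\cong\prod_n(P_n\otimes F).
\]
The last assertion follows from (A4).
\epf

A \emph{zigzag} is a diagram $M_0\to M_0'\leftarrow M_1\to M_1'\leftarrow\cdots$. Its limit is the fibre of the difference map $\prod M_n\to\prod M'_n$.

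\begin{lem}\label{lem:kunneth}
\begin{enumerate}
\item Let $R$ be a connective algebra and $N$ an $R$-module, both of Fr\'echet type. Then $N\otimes_R-$ commutes with countable products, and with limits of towers and zigzags, of connective modules.
\item Let $R_n$ be a tower of algebras and $M_n,N_n$ towers of modules over it, all terms being connective of Fr\'echet type. Then
\[
(\lim M_n)\otimes_{\lim R_n}(\lim N_n)\cong\lim(M_n\otimes_{R_n}N_n).
\]
\end{enumerate}
\end{lem}
\pf Statement (1) holds for each term of the bar construction by Lemma \ref{lem:frechet}, and the terms are uniformly bounded above. For (2), Lemma \ref{lem:frechet} gives
\[
\lim M_n\otimes\lim N_n\cong\lim_{n,m}M_n\otimes N_m\cong\lim_nM_n\otimes N_n.
\]
By induction, the $p$-th term of the bar construction is $\lim_n(M_n\otimes R_n^{\otimes p}\otimes N_n)$. The simplicial objects in this tower are connective, so realization commutes with the limit.
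\epf

\subsection{Towers with few global sections}

\begin{lem}\label{lem:dense}
Let $K$ be a complete valued extension of $k$, and $F_n$ a tower of non-zero $K$-dagger affinoid algebras whose transition maps are composites of Weierstrass localizations. Suppose that every compatible sequence in the tower lies in $K$, and that $\lim^1\Hom(\ell^1(\Nb),F_n)=0$. Then $F_n=K$ for all $n$.
\end{lem}
\pf Suppose that $F_n\ne K$. Bounded $K$-linear forms separate the points of $F_n$. In the Archimedean case this is seen from the quotients by powers of maximal ideals. Otherwise $F_n$ embeds in its affinoid completion, which is a Banach space of countable type. So there is a bounded form $\lambda\ne0$ on $F_n$ with $\lambda(1)=0$. The transition maps have dense image, so for $j\ge n$ we can choose $g_j\in F_j$ with $|\lambda(g_j)|\ge j$.

Define $c_j\colon\ell^1(\Nb)\to F_j$ on the standard basis by $c_j(e_j)=g_j$ and $c_j(e_l)=0$ for $l\neq j$. By hypothesis there are bounded maps $b_j\colon\ell^1(\Nb)\to F_j$ with $b_j-b_{j+1}=c_j$. Fix $l\ge n$. The sequence equal to $b_j(e_l)-g_l$ for $j\le l$ and to $b_j(e_l)$ for $j>l$ is compatible, so it lies in $K$. Hence $\lambda(b_n(e_l))=\lambda(g_l)$ for all $l\ge n$. This contradicts the boundedness of $\lambda\circ b_n$.
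\epf

\section{Quasi-Stein domains}\label{sec:4}

\subsection{Excision}
In this subsection $N$ is also allowed to be a point $\cM(K)$, where $K$ is a complete valued extension of $k$. Given maps $N\to Z\leftarrow U$, we say that a point of $U$ \emph{lies over} $N$ if its image in $Z$ belongs to the image of $N$.

\begin{lem}\label{lem:excaff}
Let $N\to Z\leftarrow U$ be morphisms of dagger affinoids and put $D=\cO(N)\otimes_{\cO(Z)}\cO(U)$. Then $D$ is represented by a complex of finite free $\cO(N)\otimes\cO(U)$-modules in degrees $\le0$, and $H^0(D)=\cO(N\times_ZU)$. If a subdomain $U'\subset U$ contains all points lying over $N$, then $D\cong\cO(N)\otimes_{\cO(Z)}\cO(U')$.
\end{lem}
\pf By (A1), $\cO(Z)$ has a strict resolution by finite free $\cO(Z)\otimes\cO(Z)$-modules. Its base change to $\cO(N)\otimes\cO(U)$ represents $D$, which proves the first claims. Under the last hypothesis $H^0(D)$ is an $\cO(U')$-algebra, so every $H^i(D)$ is an $\cO(U')$-module. By (A2) it is unchanged by $-\otimes_{\cO(U)}\cO(U')$. The same then holds for every truncation $\tau^{\ge-c}D$. The cone of $D\to D\otimes_{\cO(U)}\cO(U')$ thus lies in $\cC^{\le-c}$ for all $c$, and is zero.
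\epf

\begin{lem}\label{lem:exc}
Let $N\to Z\leftarrow U$ be morphisms of Stein spaces and put $R=\cO(Z)$.
\begin{enumerate}
\item If a Stein open subset $V\subset U$ contains all points lying over $N$, then $\cO(N)\otimes_R\cO(U)\cong\cO(N)\otimes_R\cO(V)$.
\item Let $N=\cM(K)$ and let $U\to Z$ be a locally closed immersion. Then $K\otimes_R\cO(U)$ is zero if the image of $N$ is not in $U$. Otherwise it is connective with $H^0=K$.
\item For every dagger affinoid domain $Z'\subset Z$, the map $R\to\cO(Z')$ is a homotopy epimorphism. In particular, Lemma \ref{lem:excaff} holds also when $Z$ is Stein.
\end{enumerate}
\end{lem}
\pf Choose compatible exhaustions by dagger affinoid domains $N_n\to Z_n\leftarrow U_n$. They can be interleaved with compatible exhaustions by Stein open subsets, whose algebras are of Fr\'echet type. So Lemma \ref{lem:kunneth}(2) gives
\begin{equation}\label{eq:star}
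\cO(N)\otimes_R\cO(U)\cong\lim_n\cO(N_n)\otimes_{\cO(Z_n)}\cO(U_n).
\end{equation}
In (1), the points of $U_n$ lying over $N_n$ form a compact subset of $V$. Hence $V$ has an exhaustion by subdomains $V_n\subset U_n$ containing these sets, and Lemma \ref{lem:excaff} applies termwise.

In (2), the $H^0$ of the $n$-th term is the algebra of a fibre of $U_n\to Z_n$, so it is $0$ or $K$. In the first case the term vanishes. Once the second case occurs, the tower is constant by Lemma \ref{lem:excaff}.

By \eqref{eq:star} and (A2), restriction to a Stein open subset of $Z$ is a homotopy epimorphism, as in \cite[Theorem 5.5]{BBK}. Passing to the colimit over the Stein neighbourhoods of $Z'$ gives (3).
\epf

\subsection{Dagger quasi-Stein spaces}

\begin{defn}
A \emph{dagger quasi-Stein space} is a union $X=\bigcup X_n$ of dagger affinoids $X_0\subset X_1\subset\cdots$, where each inclusion is a composite of Weierstrass localizations. It carries the colimit topology. We put
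\[
\RG(X)=\lim_n\cO(X_n)\in\cC,\qquad\cO(X)=H^0(\RG(X)).
\]
\end{defn}

Every compact subset of $X$ lies in some $X_n$. We pass freely to subsequences of an exhaustion, and for a morphism $f\colon Y\to X$ we always arrange that $f(Y_n)\subset X_n$.

\begin{defn}
A morphism $f\colon Y\to X$ of dagger quasi-Stein spaces is an \emph{open immersion} if it is a homeomorphism onto its image and every $Y_n\to X_n$ is a localization. A morphism $g\colon X\to Z$ to a Stein space is an \emph{immersion} if it is a homeomorphism onto a locally closed subset and every $X_n\to Z$ extends to a locally closed immersion of a Stein neighbourhood.
\end{defn}

By \cite[Proposition 4.22]{BaBe}, the first notion is the one used in \cite{BBK}: a homeomorphism onto the image which is an isomorphism on stalks. If $X$ is immersed in $Z$, then $X$ is locally compact. After passing to a subsequence we may then assume that
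\begin{equation}\label{eq:E}
\text{each $X_n$ has a neighbourhood in $Z$ which meets $X$ inside $X_{n+1}$.}
\end{equation}

\begin{lem}\label{lem:top}
Let $f\colon Y\to X$ be a morphism such that $X$ is locally compact and every $Y_n\to X_n$ is a localization. The following are equivalent:
\begin{enumerate}
\item $f$ is an open immersion;
\item every $f(Y_n)$ has a neighbourhood in $X$ whose preimage lies in some $Y_m$;
\item there are no $n$ and points $y_j\in Y\setminus Y_j$ such that every neighbourhood of $f(Y_n)$ contains $f(y_j)$ for almost all $j$.
\end{enumerate}
\end{lem}
\pf The map $f$ is injective. Some $X_m$ is a neighbourhood of $f(Y_n)$, so by (A3) the latter has a countable basis of neighbourhoods. This gives the equivalence of (2) and (3). Since $f$ is a homeomorphism on each compact set $Y_m$, (2) implies (1). Given a sequence as in (3), the set $\{y_j:j\ge n\}$ is closed in $Y$ and disjoint from $Y_n$, while the closure of its image meets $f(Y_n)$. So (1) implies (3).
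\epf

\subsection{Chains of Stein neighbourhoods}
Fix a Stein neighbourhood of each $X_n$, and an extension of each inclusion $X_n\to X_{n+1}$ as in (A3).

\begin{defn}
A \emph{chain} $\cU$ for $X$ consists of Stein neighbourhoods $U_n$ and $V_n$ of $X_n$ such that $V_n$ is open in both $U_n$ and $U_{n+1}$. We write $\Gamma(\cU)$ for the limit of the zigzag
\[
\cO(U_0)\to\cO(V_0)\leftarrow\cO(U_1)\to\cO(V_1)\leftarrow\cdots.
\]
\end{defn}

The algebra $\Gamma(\cU)$ is of Fr\'echet type. Chains form a directed set under shrinking, and all the $U_n$ and $V_n$ can be made arbitrarily small at the same time. So (A3) and \eqref{eq:AB6} give
\begin{equation}\label{eq:chains}
\RG(X)\cong\colim_{\cU}\Gamma(\cU).
\end{equation}

Now let $X$ be immersed in $Z$. We regard the members of small chains as subspaces of $Z$, and call a chain \emph{straight} if
\[
U_l\cap U_m\subset V_n\quad\text{whenever }l\le n<m.
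\]

\begin{lem}\label{lem:straight}
If \eqref{eq:E} holds, the straight chains are cofinal.
\end{lem}
\pf Let $\cU$ be a chain. We choose inductively Stein neighbourhoods $U'_m\subset V_m$ of $X_m$, each with compact closure $C_m$ in $V_m$, such that $C_m\cap X\subset X_{m+1}$ and $U'_m$ is disjoint from $C_l\setminus U'_{l+1}$ for all $l\le m-2$. The first condition can be met by \eqref{eq:E}. For the second, note that $C_l\subset U_{l+1}$ and that $U'_{l+1}$ is open in $U_{l+1}$. So $C_l\setminus U'_{l+1}$ is compact, and it does not meet $X$ by the first condition.

We obtain $U'_l\cap U'_m\subset U'_{l+1}$ for $l<m$. By induction, $U'_l\cap U'_m\subset U'_n$ for $l\le n\le m$. Put $V'_n=U'_n\cap U'_{n+1}$, which is an intersection of two Stein open subsets of $U_{n+1}$. Then $(U'_n,V'_n)$ is a straight chain contained in $\cU$.
\epf

\begin{lem}\label{lem:collapse}
Let $\cU$ be straight, $R=\cO(Z)$, and $N\subset U_m$ a Stein open subset. Then
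\[
\cO(N)\otimes_R\Gamma(\cU)\longrightarrow\cO(N)\otimes_R\cO(U_m)
\]
is an isomorphism.
\end{lem}
\pf By Lemma \ref{lem:kunneth}(1), the source is the limit of the zigzag of $\cU$ tensored with $\cO(N)$. For $n\ge m$ we have $N\cap U_{n+1}\subset V_n$, so by Lemma \ref{lem:exc}(1) the arrow from the term of $U_{n+1}$ to that of $V_n$ is invertible. For $n<m$ we have $N\cap U_n\subset V_n$, so the arrow from the term of $U_n$ to that of $V_n$ is invertible. The limit of such a zigzag is its term at $U_m$.
\epf

\section{Homological characterization of quasi-Stein immersions}\label{sec:5}

\subsection{The dagger case}
Throughout this subsection $f\colon Y\to X$ is a morphism of dagger quasi-Stein spaces, and $X$ is immersed in a Stein space $Z$. We put
\[
R=\cO(Z),\quad A=\RG(X),\quad B=\RG(Y),\quad A_n=\cO(X_n),\quad B_n=\cO(Y_n).
\]

\begin{thm}\label{thm:direct}
If $f$ is an open immersion, then $A\to B$ is a homotopy epimorphism.
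\end{thm}
\pf By (A3) and Lemma \ref{lem:top}, $Y$ is also immersed in $Z$. We may assume that \eqref{eq:E} holds for both spaces. Consider pairs of straight chains $\cU=(U_n,V_n)$ for $X$ and $\cT=(T_n,S_n)$ for $Y$ such that $T_n\subset U_n$ and $S_n\subset V_n$ are open. By Lemma \ref{lem:straight}, these pairs are cofinal among all pairs of chains.

Let $N$ be $T_m$ or $S_m$. In the commutative square
\[
\begin{array}{ccc}
\cO(N)\otimes_R\Gamma(\cU)&\longrightarrow&\cO(N)\otimes_R\Gamma(\cT)\\
\downarrow&&\downarrow\\
\cO(N)\otimes_R\cO(U_m)&\longrightarrow&\cO(N)\otimes_R\cO(T_m)
\end{array}
\]
the vertical arrows are isomorphisms by Lemma \ref{lem:collapse}. The bottom arrow is an isomorphism by Lemma \ref{lem:exc}(1), because $U_m\to Z$ is injective. Hence so is the top arrow.

Since $\Gamma(\cU)$ and $\Gamma(\cT)$ are of Fr\'echet type, we can pass to the limit as $N$ runs through the zigzag of $\cT$. We get
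\[
\Gamma(\cT)\otimes_R\Gamma(\cU)\cong\Gamma(\cT)\otimes_R\Gamma(\cT).
\]
By \eqref{eq:chains}, the colimit of these isomorphisms is $B\otimes_RA\cong B\otimes_RB$. Lemma \ref{lem:formal}(1) concludes the proof.
\epf

For the converse we test against products of residue fields.

\begin{lem}\label{lem:test}
Suppose that $A\to B$ is a homotopy epimorphism. Let $y_j$ be a finite or infinite sequence of points of $Y$ whose images lie in one $X_m$. Put $N=\prod\cH(y_j)$ and $D_j=\cH(y_j)\otimes_RA_m$. Then $D_j$ is connective with $H^0(D_j)=\cH(y_j)$, we have $N\otimes_RA_n\cong\prod D_j$ for $n\ge m$, and the natural map
\[
\prod_jD_j\longrightarrow\lim_n(N\otimes_RB_n)
\]
is an isomorphism.
\end{lem}
\pf Let $n\ge m$ and let $U$ be a small Stein neighbourhood of $X_n$. By Lemma \ref{lem:exc}, $\cH(y_j)\otimes_R\cO(U)$ is connective with $H^0=\cH(y_j)$, and does not change when $U$ is shrunk around $f(y_j)$. So it equals $D_j$. Lemma \ref{lem:kunneth}(1) gives $N\otimes_R\cO(U)\cong\prod D_j$, and the colimit over $U$ gives $N\otimes_RA_n\cong\prod D_j$.

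The algebra $N$ is of Fr\'echet type. Therefore $N\otimes_RA\cong\prod D_j$ and $N\otimes_RB\cong\lim(N\otimes_RB_n)$. As $N$ is a $B$-algebra, Lemma \ref{lem:formal}(2) applies.
\epf

\begin{thm}\label{thm:converse}
If $A\to B$ is a homotopy epimorphism, then $f$ is an open immersion.
\end{thm}
\pf \emph{Step 1: the fibres.} Let $y\in Y_m$ and $K=\cH(y)$. For $n\ge m$ put $E_n=K\otimes_RB_n$. It is connective, and $F_n=H^0(E_n)$ is the algebra of the fibre of $Y_n\to Z$ through $y$. By Lemma \ref{lem:test}, $\lim E_n\cong K\otimes_RA_m$ is connective with $H^0=K$. The Milnor sequences in degrees $0$ and $1$ show that the tower $F_n$ satisfies the hypotheses of Lemma \ref{lem:dense}. Thus $F_n=K$ for all $n\geq m$.

By Lemma \ref{lem:excaff}, the tower $E_n$ is then constant, so $K\otimes_RA_m\cong K\otimes_RB_m$. Base change along $K\otimes_RA_m\to K$ gives
\begin{equation}\label{eq:fibre}
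K\cong K\otimes_{A_m}B_m.
\end{equation}

\emph{Step 2: the affinoid pieces.} Let $C$ be the cone of $B_m\otimes_{A_m}B_m\to B_m$. By Lemma \ref{lem:excaff} it is bounded above, and its cohomology modules are finite over $B_m\otimes B_m$. Suppose that $C\neq0$. Choose a point of $Y_m\times Y_m$ in the support of the top cohomology, with residue field $L$. Then $L\otimes_{B_m\otimes B_m}C\ne0$. But if $y$ is the first projection of this point, then $\cH(y)\otimes_{B_m}C=0$ by \eqref{eq:fibre}, which is a contradiction. So $A_m\to B_m$ is a homotopy epimorphism, and by (A2) it is a localization.

\emph{Step 3: the topology.} Suppose that $f$ is not an open immersion. By Lemma \ref{lem:top} there are $n_0$ and points $y_j\notin Y_j$ such that every neighbourhood of $f(Y_{n_0})$ contains almost all $f(y_j)$. Since $X$ is locally compact, all $f(y_j)$ lie in one $X_m$ with $m\ge n_0$. We use the notation of Lemma \ref{lem:test}.

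Let $n\ge m$, and let $T$ be a Stein neighbourhood of $Y_n$ which is open in one of $X_n$. Lemmas \ref{lem:kunneth}(1) and \ref{lem:exc} give
\[
N\otimes_R\cO(T)\cong\prod_{j\in J_T}D_j,\qquad J_T=\{j:f(y_j)\in T\}.
\]
Each $J_T$ is cofinite. As $f$ is injective, the intersection of all $J_T$ is the finite set $J_n=\{j:y_j\in Y_n\}$. Taking the colimit over $T$, we find
\[
N\otimes_RB_n\cong Q\times\prod_{j\in J_n}D_j,\qquad Q=\colim_l\prod_{j\ge l}D_j.
\]
The limit over $n$ is $Q\times\prod_jD_j$, so Lemma \ref{lem:test} forces $Q=0$. This is absurd, because the ring underlying $H^0(Q)$ is $\prod\cH(y_j)/\bigoplus\cH(y_j)\neq0$.
\epf

The two theorems combine into our main statement.

\begin{cor}\label{cor:main}
Let $X$ and $Y$ be dagger quasi-Stein spaces, with $X$ admitting an immersion in a Stein space. A morphism $Y\to X$ is an open immersion if and only if $\RG(X)\to\RG(Y)$ is a homotopy epimorphism.
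\end{cor}

When $\RG(X)$ and $\RG(Y)$ lie in the heart, this is a statement about the bornological algebras $\cO(X)$ and $\cO(Y)$. For Stein spaces it is the characterization of \cite{BBK}.

\subsection{The rigid case}
Let $k$ be non-Archimedean. A \emph{rigid quasi-Stein space} $X=\bigcup X_n$ and its algebra $\RG(X)$ are defined as above, with ordinary affinoids \cite{Kie}. Then $H^0(\RG(X))$ is the Fr\'echet algebra $\cO(X)$ with its von Neumann bornology.

\begin{thm}\label{thm:rigid}
Let $Y\to X$ be any morphism of rigid quasi-Stein spaces. Then $\RG(X)\to\RG(Y)$ is a homotopy epimorphism if and only if every $Y_n\to X_n$ is an affinoid domain embedding. Moreover, $\RG(X)=\cO(X)$ whenever $X$ is locally compact.
\end{thm}
\pf We keep the notation $A,B,A_n,B_n$. By \cite[Theorems 5.16 and 5.31]{BeKr}, affinoid domain embeddings are exactly the homotopy epimorphisms of affinoid algebras. Lemma \ref{lem:kunneth}(2) gives $B\otimes_AB\cong\lim(B_n\otimes_{A_n}B_n)$, which proves sufficiency. In particular, $A\to A_n$ and $B\to B_n$ are homotopy epimorphisms. If $A\to B$ is one too, then $B_n\otimes_{A_n}B_n\cong B_n\otimes_AB_n\cong B_n$, which proves necessity.

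If $X$ is locally compact, we may assume that $X_{n+1}$ is a neighbourhood of $X_n$ in $X$. Let $l>n$ and write $X_n=\{|f_i|\le\rho_i\}$ inside $X_l$. By compactness $X_{n+1}$ contains $\{|f_i|\le r_i\}$ for some $r_i>\rho_i$. Let $P$ be projective. A bounded map $P\to A_{n+1}$ restricts to a map $P\to A_l\langle r^{-1}f\rangle$, which lifts to $A_l\langle r^{-1}T\rangle$. Truncating power series in $T$, we see that the induced map $P\to A_n$ is a limit, in operator norm, of maps that factor through $A_l$. The Mittag-Leffler theorem \cite[Theorem 3.2.1]{Wen} gives $\lim^1\Hom(P,A_n)=0$.
\epf

\begin{rem}
The disjoint union of the open unit disc and the unit circle maps bijectively to the closed unit disc. The induced map of algebras is a homotopy epimorphism in the rigid setting, but not in the dagger setting. Thus overconvergent functions detect the topology of the image, while rigid functions do not.
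\end{rem}

\section{Some counterexamples}\label{sec:6}

\subsection{Ordinary global sections}
Let $\overline D$ be the closed unit dagger disc and $D_r$ the open disc of radius $r$. We need the following form of Hartogs' phenomenon:
\begin{equation}\label{eq:hartogs}
\cO(\overline D\times\Ab^1)=\colim_{r>1}\cO(D_r\times\Ab^1).
\end{equation}
Indeed, a bounded set of series $\sum c_{ij}z^iw^j$ on the left satisfies $|c_{ij}|\le Cr^{-i}$ for some $r>1$, and $|c_{ij}|\le C_\rho\rho^{-j}$ for every $\rho$. The geometric mean of the two estimates shows that it is bounded on $D_{\sqrt r}\times\Ab^1$. In this subsection we fix $a\in k$ with $|a|>1$.

\begin{prop}\label{prop:comb}
Over any $k$ there are a reduced Stein surface $X$ and a dagger quasi-Stein open immersion $Y\to X$ such that $\cO(X)\to\cO(Y)$ is not a homotopy epimorphism.
\end{prop}
\pf Let $h(w)$ be an entire function whose zeros form an infinite sequence $s_1,s_2,\ldots$ of simple zeros in $k$. Put
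\[
X=\{(z,w,t)\in\Ab^3:t\,h(w)=0\},\qquad Y=X\cap\{|z|\le1\}.
\]
Let $W=\prod_j\cO(\overline D)$ and $W'=\colim_{r>1}\prod_j\cO(D_r)$, and let $C$ be the cokernel of $W'\to W$ in the heart. By \eqref{eq:hartogs} applied to the component $t=0$, the formula $F\mapsto(F(z,s_j,0))_j$ defines a bounded homomorphism $\cO(Y)\to W'$. This makes $C$ an $\cO(Y)$-module.

Restricting to the components $w=s_j$, we obtain a derivation
\[
\partial\colon\cO(Y)\to C,\qquad F\mapsto(\partial_tF(z,s_j,0))_j,
\]
which vanishes on $\cO(X)$. It does not vanish on the function equal to $0$ on $t=0$ and to $t(1-z^j/a)^{-1}$ on $w=s_j$, because the radii of convergence $|a|^{1/j}$ tend to $1$. So $F\mapsto(F,0)$ and $F\mapsto(F,\partial F)$ are distinct homomorphisms to the trivial square-zero extension $\cO(Y)\oplus C$, and they agree on $\cO(X)$. Hence $H^0(\cO(Y)\otimes_{\cO(X)}\cO(Y))\to\cO(Y)$ is not an isomorphism.
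\epf

\begin{prop}\label{prop:double}
Over any $k$ there is a finite morphism of degree two from a reduced dagger quasi-Stein space $Y$ to $X=\overline D\times\Ab^1$ such that $\cO(X)\to\cO(Y)$ is an isomorphism.
\end{prop}
\pf Exhaust $X$ by $X_n=\{|w|\le\rho_n\}$, with algebras $A_n$. Choose $s_l\in k$ with $|s_l|(1-|a|^{-1})>\rho_{l-1}$, and put
\[
e_l=1-z^l/a-w/s_l,\qquad h_n=e_1\cdots e_n.
\]
For $l>n$ the function $e_l$ is a unit of $A_n$. Hence the finite $A_n$-algebra
\[
B_n=\{(F,G)\in A_n\times A_n:F-G\in h_nA_n\}
\]
is the Weierstrass localization $|w|\le\rho_n$ of $B_{n+1}$. These algebras define $Y$, which consists of two copies of $X$ glued along the curves $e_l=0$. The algebra $\cO(Y)$ is the direct sum of $\cO(X)$ and the ideal of functions vanishing on all these curves. We show that this ideal is zero.

Let $F\neq0$ belong to it. By \eqref{eq:hartogs}, $F\in\cO(D_r\times\Ab^1)$ for some $r>1$. Dividing by a power of $w$, which vanishes identically on none of the curves, we may assume that $F(z,0)\not\equiv0$. The function $F(z,s_l(1-z^l/a))$ vanishes on $\overline D$, hence on $D_r$. So $F(z,0)$ vanishes at the $l$-th roots of $a$ for all large $l$. This gives infinitely many zeros in a compact subdisc of $D_r$, a contradiction.
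\epf

\subsection{Targets without functions}
In this subsection $k$ is discretely valued of residue characteristic $0$, with uniformizer $\pi$. For $\sigma,L\ge0$ let $T(\sigma,L)$ be the Tate algebra of the polydisc
\[
|u|,|u'|\le e^\sigma,\qquad|v|,|v'|\le e^L,
\]
with Gauss norm $|\cdot|_{\sigma,L}$. We abbreviate $|\cdot|_{0,0}$ to $|\cdot|$. Put $\psi(t)=\sum_{i\ge0}t^{2^i}$.

Starting from $L_0=0$, we make the following choices for each $n$, in this order:
\begin{itemize}
\item $c_n\in k^\times$ with $\tau_n:=-\log|c_n|>L_n$;
\item $0<\sigma_n\le1/(n+1)$ with $a_l\sigma_n<\tau_l$ for all $l<n$;
\item an integer $a_n$ with $a_n\sigma_n\ge(n+1)\tau_n$;
\item $L_{n+1}=(n+1)\tau_n$.
\end{itemize}
Let $x_n$ run cyclically through the coordinates $u,v,u',v'$. Let $(\alpha_n,\beta_n)$ be the one of the pairs $(u,v)$, $(u',v')$ that does not contain $x_n$, and put $t_n=c_n\alpha_n^{a_n}\beta_n$. Define $\varphi_n$ by
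\[
x_n\mapsto x_n+\pi\psi(t_n),
\]
the other coordinates being fixed. It is an isometric automorphism of $T(\sigma,L)$ whenever $a_n\sigma+L<\tau_n$. In particular it is an automorphism of the dagger polydisc $X_n$ with parameters $(0,L_n)$. Embedding $X_n$ in $X_{n+1}$ through $\varphi_n$, we obtain a smooth, locally compact dagger quasi-Stein space $X$. The restriction from $X_M$ to $X_0$ is $G\mapsto G\circ\Phi_M$, where $\Phi_M=\varphi_{M-1}\circ\cdots\circ\varphi_0$.

For $\sigma>0$ and $M\geq0$ put
\[
E(\sigma,M)=\{(F,G)\in T(\sigma,0)\times T(0,L_M):F(0)=0\},
\]
with the maximum norm, and define $\delta\colon E(\sigma,M)\to T(0,0)$ by $\delta(F,G)=F-G\circ\Phi_M$. For $\sigma'\le\sigma$ and $M'\le M$ there is a restriction map $r\colon E(\sigma,M)\to E(\sigma',M')$ with $\delta r=\delta$. The next lemma says that a pair which almost glues is almost constant.

\begin{lem}\label{lem:ineq}
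Given $\sigma>0$, $M'\ge0$ and $0<\theta<1$, there are $0<\sigma'<\sigma$, $M\ge M'$ and $C$ such that
\[
\|rf\|\le C\,|\delta f|^{1-\theta}\|f\|^\theta\qquad\text{for all }f\in E(\sigma,M).
\]
\end{lem}
\pf Let $f=(F,G)$ and $\epsilon=|\delta f|\le\|f\|$. Fix $n<M$ with $\sigma_n\le\sigma$, and drop the index $n$ from $x,\alpha,\beta,t,a,\tau,\varphi$. Put $P=F\circ\Phi_n^{-1}$, and let $Q$ be the restriction of $G$ to $X_{n+1}$. Then
\[
|P|_{\sigma_n,0}\le\|f\|,\qquad|Q|_{0,L_{n+1}}\le\|f\|,\qquad|P\circ\varphi^{-1}-Q|=\epsilon.
\]
Expand $P=\sum\mu\,t^lP_{\mu,l}$. Here $\mu$ runs through the monomials in $\alpha,\beta$ not divisible by $\alpha^a\beta$, and $P_{\mu,l}$ is a series in the other two coordinates, one of which is $x$. Expand $Q$ in the same way. The choice of $a_n$ and $L_{n+1}$ gives
\begin{equation}\label{eq:coeff}
|P_{\mu,l}|,\ |Q_{\mu,l}|\le\|f\|e^{-n\tau l}.
\end{equation}

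Fix $\mu$ and an integer $N\ge1$. Put $S=\sum_{l\le N}P_{\mu,l}t^l$ and $m=\max_{l\le N}|\partial_xP_{\mu,l}|$. Choose a power of two $b$ with $2N<b\le4N$. We examine the coefficients of $t^{b+l}$, for $0\le l\le N$, in
\[
S\circ\varphi^{-1}=S-\pi\psi(t)\,\partial_xS+\sum_{q\ge2}(-\pi\psi(t))^q\,\frac{\partial_x^qS}{q!}.
\]
The first term contributes nothing. The second contributes exactly $-\pi\partial_xP_{\mu,l}$, since $b$ is the only power of two in $[b-N,b+N]$. The rest contributes at most $|\pi|^2m$, since $|q!|=1$. So the largest of these coefficients has norm $|\pi|m$.

On the other hand, the coefficient of $\mu t^{b+l}$ in $P\circ\varphi^{-1}-Q$ has norm at most $\epsilon e^{5\tau N}$. By \eqref{eq:coeff}, it differs from the one just examined by at most $\|f\|e^{-n\tau N}$. This bounds $m$. Using \eqref{eq:coeff} once more for $l>N$, we get
\[
|\partial_xP|\le|\pi|^{-1}\max\big(\epsilon e^{5\tau N},\ \|f\|e^{-n\tau N}\big).
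\]
Take the least $N\ge1$ with $e^{(n+5)\tau N}\ge\|f\|/\epsilon$, or let $N\to\infty$ if $\epsilon=0$. This gives
\begin{equation}\label{eq:der}
|\partial_xP|\le C_n\,\epsilon^{1-\frac5{n+5}}\|f\|^{\frac5{n+5}}.
\end{equation}

Put $\eta=\theta/2$. Choose four consecutive values of $n$ with $\sigma_n\le\sigma$ and $5/(n+5)\le\eta$. Then choose $M$ larger than all of them and than $M'$, with $L_{M'}\le\eta L_M$. Since $F(0)=0$ and the residue characteristic is $0$, the norm $|F|$ is the largest norm of a partial derivative of $F$. For one of our four values of $n$ this derivative is $\partial_{x_n}F$. The Jacobian matrix of $\Phi_n$ is the identity modulo $\pi$, so for this $n$ we have $|\partial_{x_n}P|=|F|$. By \eqref{eq:der}, both $|F|$ and $|G|\le\max(|F|,\epsilon)$ are at most $C\epsilon^{1-\eta}\|f\|^\eta$.

Finally, Gauss norms are logarithmically convex in $(\sigma,L)$, so
\[
|F|_{\eta\sigma,0}\le|F|^{1-\eta}\|f\|^\eta,\qquad|G|_{0,L_{M'}}\le|G|^{1-\eta}\|f\|^\eta.
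\]
As $(1-\eta)^2\ge1-\theta$, the lemma holds with $\sigma'=\eta\sigma$.
\epf

In particular, $X$ has no non-constant functions. The proof of the next theorem is a quantitative version of the ghost lemma of homotopy theory.

\begin{thm}\label{thm:nonaffine}
The open immersion $X_0\to X$ does not induce a homotopy epimorphism $\RG(X)\to\cO(X_0)$.
\end{thm}
\pf Let $k_0$ and $k_1$ be the residue fields of the points $(0,0,0,0)$ and $(1,0,0,0)$ of $X_0$. If the map were a homotopy epimorphism, we would have
\[
k_0\otimes_{\RG(X)}k_1\cong k_0\otimes_{\cO(X_0)}k_1=0.
\]
By \eqref{eq:chains} and the compactness of $k$, the class of $1$ would then vanish in the $p$-skeleton of the bar construction for $k_0\otimes_{\Gamma(\cU)}k_1$, for some chain $\cU$ and some $p\geq1$.

\emph{Reduction to Banach spaces.} Choose $\sigma>0$ such that the polydisc $(\sigma,0)$ lies in $U_0$. For every $M$, restriction maps $\Gamma(\cU)$ to the homotopy fibre product
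\[
A(\sigma,M)=T(\sigma,0)\times_{T(0,0)}T(0,L_M),
\]
compatibly with the two points. So $1$ vanishes in the $p$-skeleton for $A(\sigma,M)$, with $p$ and $\sigma$ independent of $M$.

As an associative algebra, $A(\sigma,M)$ is represented by the dg algebra with $T(\sigma,0)\times T(0,L_M)$ in degree $0$ and the bimodule $T(0,0)$ in degree $1$, the differential being $\delta$. Non-Archimedean Banach spaces are flat \cite[Section 3.3]{BBK}. So the $p$-skeleton is the normalized bar complex
\[
\bigoplus_{q\le p}I^{\otimes q},\qquad I=\big[E(\sigma,M)\xrightarrow{\ \delta\ }T(0,0)\big],
\]
where $I$ is placed in degrees $-1$ and $0$. Its differential is $d=d'+d''$, where $d'$ is induced by $\delta$, and $d''$ is bounded and lowers the \emph{length} $q$ by one. Restriction induces a chain map $r$ of bar complexes, acting as $r^{\otimes q}$ in length $q$.

Fix $0<\theta<1/p^2$. Applying Lemma \ref{lem:ineq} repeatedly, we find spaces and restriction maps
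\[
E_p\to E_{p-1}\to\cdots\to E_0,\qquad E_p=E(\sigma,M),
\]
each map satisfying the inequality of the lemma. Indeed, the radii are $\sigma(\theta/2)^{p-q}$, and the indices $M$ can then be chosen successively, starting from $E_0$. In the bar complex belonging to $E_p$ we fix an element $\xi^{(p)}$ of degree $-1$ and length $\le p$ with $d\xi^{(p)}=1$.

\emph{Shortening.} Let $\lambda\ge1$. From now on $C$ denotes constants independent of $\lambda$. For $r\colon E_q\to E_{q-1}$ we have
\[
\|rf\|\le C\max(\lambda^\theta|\delta f|,\lambda^{\theta-1}\|f\|).
\]
The space $E_{q-1}$ is isomorphic to $c_0(\Nb)$, which is spherically complete because $k$ is discretely valued. By the Hahn--Banach theorem \cite[Chapter 4]{Roo}, applied on the graph of $\delta$, we can write
\[
r=s\delta+\rho,\qquad\|s\|\le C\lambda^\theta,\qquad\|\rho\|\le C\lambda^{\theta-1}.
\]
On $I$, the chain map $r$ is therefore homotopic, through $s$, to $r'=(\rho,1-\delta s)$. Consequently
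\[
r^{\otimes q}-r'^{\otimes q}=d'h+hd'\qquad\text{with}\qquad\|h\|\le C\lambda^{q\theta}.
\]
In degree $-1$ exactly one factor of $r'^{\otimes q}$ is $\rho$, so there $\|r'^{\otimes q}\|\le C\lambda^{q\theta-1}$.

Let $\xi$ have degree $-1$ and length $\le q$ in the bar complex belonging to $E_q$, with top component $\xi_q$. Put
\[
\nu(\xi)=\max(\lambda^{-1}\|\xi\|,\ \|d\xi-1\|).
\]
The component of length $q$ of $d\xi-1$ is $d'\xi_q$. Hence $\zeta=r'^{\otimes q}\xi_q+hd'\xi_q$ has norm at most $C\lambda^{q\theta}\nu(\xi)$. The element
\[
\xi'=r\xi-d(h\xi_q)-\zeta
\]
has length $\le q-1$, and $d\xi'-1=r(d\xi-1)-d\zeta$. It follows that $\nu(\xi')\le C\lambda^{q\theta}\nu(\xi)$.

Start from $\xi^{(p)}$, for which $\nu\le C\lambda^{-1}$. After $p$ steps we reach an element of degree $-1$ and length $0$. Such an element is zero, so it has $\nu=1$. Thus $1\le C\lambda^{p^2\theta-1}$ for all $\lambda\ge1$, which is impossible.
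\epf

\subsection{Strong homological epimorphisms}
Here $k=\Cb$, and tensor products over $\Cb$ are the usual ones of nuclear Fr\'echet spaces. A homomorphism $A\to B$ is a \emph{strong homological epimorphism} \cite{AP}, or an absolute localization \cite{Tay}, if the augmented bar complex
\[
\cdots\to B\otimes A\otimes B\xrightarrow{\ d\ }B\otimes B\to B\to0
\]
splits as a complex of Fr\'echet spaces. Question 6.1 of \cite{AP} asks whether this holds for the restriction to every Stein open subspace of a Stein space.

\begin{prop}\label{prop:AP}
Let $X=\{(z,w,t)\in\Cb^3:tw=0\}$ and $Y=X\cap\{|w-\sin z|<1/2\}$. Then $A=\cO(X)\to B=\cO(Y)$ is not a strong homological epimorphism.
\end{prop}
\pf The domain $\Omega=\{|w-\sin z|<1/2\}\subset\Cb^2$ is connected, while $V=\Omega\cap\{w=0\}$ has infinitely many components. So $\cO(\Omega)$ has a continuous norm and $\cO(V)$ has none. Hence the restriction $\rho\colon\cO(\Omega)\to\cO(V)$ has no continuous linear section. We construct such a section from a splitting of the bar complex.

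Let $\varepsilon\colon B\to\cO(\Omega)$ be the restriction to $t=0$, and put $\partial b=\partial_tb(z,0,0)\in\cO(V)$. For $a\in A$ the function $\partial a$ is entire in $z$, so it can be regarded as an element of $\cO(\Omega)$. Define
\[
\begin{aligned}
D&\colon B\otimes B\to\cO(V),&b\otimes b'&\mapsto\rho\varepsilon(b)\,\partial b',\\
\Theta&\colon B\otimes A\otimes B\to\cO(\Omega),&b\otimes a\otimes b'&\mapsto-\varepsilon(bb')\,\partial a.
\end{aligned}
\]
Since $d(b\otimes a\otimes b')=ba\otimes b'-b\otimes ab'$, the Leibniz rule gives $Dd=\rho\Theta$.

For $m\in\cO(V)$, the function $tm$, extended by zero on $t=0$, lies in $B$. The element $j(m)=1\otimes tm-tm\otimes1$ is in the kernel of the multiplication, and $Dj(m)=m$. A splitting would give a continuous linear right inverse $s$ of $d$ on this kernel. Then $\Theta sj$ would be a section of $\rho$.
\epf

\section{Conclusions}

The characterization of open immersions by homotopy epimorphisms extends to dagger quasi-Stein spaces, provided that one uses derived global sections and that the target can be immersed in a Stein space. Section \ref{sec:6} shows that neither proviso can simply be removed.

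Several points are not settled here. Theorem \ref{thm:nonaffine} disproves only the implication of Theorem \ref{thm:direct} for general targets, and only over discretely valued fields of residue characteristic zero. We do not know whether Theorem \ref{thm:converse} holds for every target. For rigid quasi-Stein spaces that are not locally compact, we have proved the characterization for $\RG$ but not for $\cO$ with the von Neumann bornology. Lastly, the example in Proposition \ref{prop:AP} is singular, so it leaves open the question of \cite{AP} for Stein manifolds.

\end{document}
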